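\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{M}}
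\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Cycles and cusp forms on logarithmic mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for spaces of genus zero stable logarithmic maps to a logarithmically homogeneous pair. If no torus fixed locus of the pair is a projective plane with a conic as boundary, then the rational Chow groups of all these spaces are tautological in every codimension, and on a logarithmic resolution they agree with cohomology. Otherwise some of the spaces have infinite-dimensional Chow groups and odd intersection cohomology. The odd classes come from modular forms: every cusp form for $\SL_2(\Z)$ defines a holomorphic form on a space of rational plane curves relative a conic.
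\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Fix a smooth complex projective variety $X$ and a simple normal crossings divisor $D=\sum_{j\in I}D_j$. Assume that $(X|D)$ is \textbf{logarithmically homogeneous} \cite{Bri07}: a connected linear algebraic group $G$ acts on $X$ preserving $D$, and $\mathfrak g\otimes\OO_X\to T_X(-\log D)$ is surjective. Examples include flag varieties, wonderful varieties, toric varieties with their full boundary, and $\PP^r$ with a smooth quadric or any set of coordinate hyperplanes. A curve class $\beta$ and contact orders $\alpha_1,\ldots,\alpha_n\in\mathbb N^I$, with $n\geqslant1$, determine a space
\[ \Mbar=\Mbar_{0,\alpha}(X|D,\beta) \]
of stable logarithmic maps \cite{GS13,Che14,AC14}. It is a proper, logarithmically smooth Deligne--Mumford stack.

Kennedy-Hunt, Nabijou, Shafi and Zheng found the class and Picard groups of $\Mbar$ for projective space relative a hyperplane. They asked about larger boundaries and about cycles of higher codimension \cite[Problems~0.3 and~0.4]{KHNSZ}. Experience with $\Mbar_{0,n}$ and with Kontsevich spaces suggests that all cycles should be tautological. We determine exactly the pairs for which this is true.

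\subsection{Conic planes} Let $Y$ be a connected component of the fixed locus of a subtorus of $G$, possibly the trivial one. The $D_j$ which do not contain $Y$ cut out a divisor $D_Y\subseteq Y$. We call $Y$ a \textbf{conic plane} if
\[ (Y|D_Y)\cong(\PP^2|Q) \]
with $Q$ a smooth conic.

There is a simple test (Proposition~\ref{prop: stabilisers}): the pair has no conic plane if and only if each stabiliser $G_x$ acts by inner automorphisms on the reductive quotient of $G_x^0$. Thus pairs with connected stabilisers have none. These include flag varieties, toric pairs, $\PP^r$ with coordinate hyperplanes, and wonderful compactifications of adjoint groups. On the other hand, spaces of complete quadrics have conic planes, and $\PP^r$ with a smooth quadric has one precisely when $r$ is even.

\subsection{Tautological classes} A \textbf{decorated stratum} is a closed stratum of $\Mbar$, capped with a monomial in cotangent, evaluation and $\kappa$ classes (Definition~\ref{def: decorated}). The same definition applies to any logarithmic modification of $\Mbar$. A smooth logarithmic modification is called a \textbf{logarithmic resolution}. All Chow groups have rational coefficients.

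\begin{customthm}{X}[Theorem~\ref{thm: generation}]\label{thm: X}
Suppose that $(X|D)$ has no conic plane.
\begin{enumerate}[(1)]
\item Each combinatorial type indexes at most one stratum of $\Mbar$. In particular, $\Mbar$ is irreducible or empty.
\item The Chow groups of $\Mbar$, and of each of its logarithmic modifications, are spanned by decorated strata.
\item For every logarithmic resolution $\Mtil$, the cycle class map $A^\star(\Mtil)\to H^\star(\Mtil,\Q)$ is an isomorphism.
\end{enumerate}
\end{customthm}

So the logarithmic Chow ring of $\Mbar$ is tautological and equals its logarithmic cohomology. By Poincar\'e duality, a combination of decorated strata on $\Mtil$ vanishes exactly when it pairs to zero with all decorated strata.

Part (1) extends the faithful tropicalisation theorem of \cite{KHNSZ}. Irreducibility was known for flag varieties \cite{Tho98,KP01}, for toric pairs \cite{Ran17}, and for a class of wonderful varieties which includes the group compactifications \cite{CZ16}. Parts (2) and (3) contain Oprea's theorem that Kontsevich spaces of type A flag varieties have tautological cohomology \cite{Opr06}. Related results concern the logarithmic Chow ring of $\Mbar_{0,n}$ \cite{PRSS} and genus one maps to $\PP^r$ \cite{Son26}.

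\subsection{Cusp forms} For the plane relative a conic, the picture is different. Already in degree two with contact orders $(2,2)$ there are two components, formed by bitangent conics and by double covers of tangent lines. In higher degree we find modular forms.

\begin{customthm}{Y}[Theorem~\ref{thm: cusp forms}]\label{thm: Y}
Let $d\geqslant5$. The space of degree $d$ stable logarithmic maps to $(\PP^2|Q)$ with contact orders $(1,\ldots,1)$ is irreducible. If $\widetilde N_d$ is a smooth projective model of it, there is an injection
\[ S_{2d+2}(\SL_2(\Z))\hookrightarrow H^0(\widetilde N_d,\Omega^{2d+1}) \]
from the space of cusp forms of weight $2d+2$.
\end{customthm}

For $d=5$ and $d\geqslant7$ this space is therefore not unirational. In contrast, the Kontsevich spaces of $\PP^2$ are rational \cite{KP01}, and the logarithmic mapping spaces treated in \cite{CZ16} are unirational.

\subsection{The dichotomy} These forms propagate from a conic plane to any pair containing it. This gives the main result.

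\begin{customthm}{Z}[Section~\ref{sec: localisation}]\label{thm: Z}
For a logarithmically homogeneous pair $(X|D)$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is no conic plane.
\item For all $\alpha,\beta$, the Chow groups of $\Mbar$ are spanned by decorated strata.
\item For all $\alpha,\beta$, the Chow groups of $\Mbar$ are finite-dimensional.
\item For all $\alpha,\beta$, every logarithmic resolution of $\Mbar$ has bijective cycle class map.
\item For all $\alpha,\beta$, the odd intersection cohomology of $\Mbar$ vanishes.
\end{enumerate}
\end{customthm}

\subsection{Strategy} The proof of Theorem~\ref{thm: X} begins as in \cite{KHNSZ}. We stratify by combinatorial type, project to the space of maps to the Artin fan $\cA$, and excise. For $\PP^r$ relative a hyperplane, the fibres of the projection are open subsets of affine spaces. The main task is to find a replacement for this description.

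The group $G$ acts transitively on the fibres of $X\to\cA$. Hence the lifts of a map $C\to\cA$ are the reductions of the trivial $G$-bundle to a smooth group scheme $\cH$ over $C$. This group scheme need not be constant, connected or reductive. However, in the absence of conic planes we can compare $\cH$-torsors with bundles for a constant reductive group on $\PP^1$. There the classes of Atiyah and Bott \cite{AB83} generate the Chow ring; see \cite{Lar23} for vector bundles. We pass from Chow groups to cohomology by decomposing the diagonal, as in \cite{ES93,Tot16,BS23}.

Conic planes are modelled on the ``type N'' phenomenon in the theory of spherical varieties \cite{SV17}. A map to $(\PP^2|Q)$ determines a divisor on a hyperelliptic curve. To prove Theorem~\ref{thm: Y} we take four points of this divisor and exchange their role with that of the branch points. This produces a pointed elliptic curve, up to signs which cusp forms do not see. The exchange is a geometric form of quadratic reciprocity, familiar from moments of $L$-functions \cite{DP18}. Theorem~\ref{thm: Z} then follows by torus localisation.

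\subsection{Outlook} Two questions are left open.\medskip

\noindent\textbf{Problem 0.1.} Find explicit relations among the decorated strata.

Theorem~\ref{thm: X} characterises the relations only numerically. For divisors and target $\PP^r$ relative a hyperplane, they come from WDVV \cite{KHNSZ}.\medskip

\noindent\textbf{Problem 0.2.} Determine which Hodge structures occur in the presence of a conic plane.

Section~\ref{sec: lifts} suggests that they are built from the cohomology of hyperelliptic local systems on $M_{0,m}$.

\subsection{Outline} Section~\ref{sec: stabilisers} translates the absence of conic planes into group theory. Section~\ref{sec: lifts} studies the fibres of the projection to the Artin fan. Section~\ref{sec: generators} proves Theorem~\ref{thm: X}, and Section~\ref{sec: cusp forms} proves Theorems~\ref{thm: Y} and~\ref{thm: Z}. Chow groups of Artin stacks are those of \cite{Kre99}.

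\section{Stabilisers}\label{sec: stabilisers}

\subsection{Recollections} Fix a Levi subgroup $L\subseteq G$ and a maximal torus $T\subseteq L$. For $\sigma\subseteq I$ put $X_\sigma=\bigcap_{j\in\sigma}D_j$, and let $X_\sigma^\circ\subseteq X_\sigma$ be the complement of the other $D_j$. We consider only those $\sigma$ with $X_\sigma\neq\emptyset$. We use two results of Brion.

\begin{enumerate}[(B1)]
\item \cite[Proposition~2.1.2 and Section~3]{Bri07}. Each $X_\sigma$ is irreducible and $X_\sigma^\circ$ is a $G$-orbit. For $x\in X_\sigma^\circ$, the action on the normal lines gives a surjection $G_x\to\Gm^\sigma$. The variety $X$ is spherical under $L$. In particular it is rational, and $X^T$ is finite.
\item \cite[Section~7.1]{Bri97}. Let $S\subseteq T$ be a subtorus of codimension one. A component of $X^S$ is a point, a $\PP^1$, or a surface. On a surface the centraliser $Z_L(S)$ acts through $\SL_2$. The surface is then $\PP(\CC^2\oplus\CC)$, $\PP(\Sym^2\CC^2)$, $\PP^1\times\PP^1$ with the diagonal action, or a Hirzebruch surface $\mathbb F_e$, $e\geqslant1$, with its standard action.
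\end{enumerate}

The $D_j$ define a smooth $G$-invariant morphism
\[ X\to\cA=[\Aff^I/\Gm^I]. \]
Its fibre over the point $\sigma$ of $\cA$ is a $\Gm^\sigma$-torsor over $X_\sigma^\circ$. By (B1) this fibre is $G/H_\sigma$, where $H_\sigma=\ker(G_x\to\Gm^\sigma)$. Let $R_\sigma$ be the reductive quotient of $H_\sigma^0$.

\begin{lemma}\label{lem: subpairs}
With their induced boundaries, the $X_\sigma$ are logarithmically homogeneous under $G$. For a closed subgroup $S\subseteq T$, the components of $X^S$ are logarithmically homogeneous under $Z_G(S)^0$.
\end{lemma}

\begin{proof}
The first claim is clear. At $y\in X^S$, choose local coordinates which are $S$-eigenfunctions and include equations for the $D_j$ through $y$. They show that the $D_j$ not containing the component $Y\ni y$ meet it transversely. They also show that the $S$-invariant part of $T_X(-\log D)|_y$ surjects onto $T_Y(-\log D_Y)|_y$. Now take $S$-invariants in the surjection $\mathfrak g\to T_X(-\log D)|_y$.
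\end{proof}

\begin{lemma}\label{lem: slice}
Let $X_\rho$ be a closed orbit. There are a unipotent subgroup $P^u\subseteq L$ normalised by $T$ and a $T$-stable subvariety $W\cong\Aff^\rho$ of $X$ with the following properties.
\begin{enumerate}[(a)]
\item The map $P^u\times W\to X$ is an open immersion. The torus acts on $W$ through a surjection $T\to\Gm^\rho$, and $D$ cuts out the coordinate hyperplanes.
\item Let $\sigma\subseteq\rho$, and let $w\in G/H_\sigma$ lie in the fibre of $W\to\cA$ over $\sigma$. Then $T_0=\ker(T\to\Gm^\rho)$ fixes $w$ and surjects onto $\pi_0(G_w)$.
\end{enumerate}
In particular, every $\pi_0(H_\sigma)$ is abelian.
\end{lemma}

\begin{proof}
The orbit $X_\rho$ is projective, so $L$ acts transitively on it. Take a $T$-fixed point $z\in X_\rho$, and let $P\supseteq T$ be the parabolic opposite to $L_z$, with unipotent radical $P^u$. The local structure theorem \cite{BLV86} gives a $T$-stable affine subvariety $W\ni z$ for which $P^u\times W\to X$ is an open immersion. Thus $W$ is smooth and $T_zW$ is the normal space to $X_\rho$. By (B1) the weights on this space are linearly independent. Hence $z$ is attractive and $W\cong T_zW$ equivariantly. This proves (a).

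The fibre of $W\to\cA$ over $\sigma$ is a $T$-orbit with stabiliser $T_0$. So the orbit of $w$ under $P^uT$ is open in $G/G_w$ and has stabiliser $T_0$. Its preimage in the irreducible variety $G/G_w^0$ is a union of open orbits, hence a single orbit. This says that $T_0\to\pi_0(G_w)$ is surjective.
\end{proof}

\subsection{Outer automorphisms} Call a linear algebraic group \textbf{inner} if it acts by inner automorphisms on the reductive quotient of its identity component.

\begin{lemma}\label{lem: outer}
If some stabiliser $G_x$ is not inner, then there is a subtorus $S\subseteq T$ of codimension one such that a component of $X^S$ is a conic plane.
\end{lemma}

\begin{proof}
By (B2), a surface contained in $X^S$ is a component of $X^S$. We may therefore replace $X$ by the closure of $O=Gx$, and assume that $O$ is open.

An outer automorphism of a connected reductive group acts nontrivially on the invariant polynomials of the Weyl group. So $\pi_0(G_x)$ acts nontrivially on $H^\star(\cB G_x^0,\CC)$. Since $\pi_0(G_x)$ is abelian, some nontrivial character occurs. We obtain an equivariant local system $\cL$ of rank one on $O$ with
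\[ H_G^\star(O,\cL)\neq0. \]
Its monodromy is nontrivial, because $G/G_x^0$ is connected. Let $D'$ be the union of those $D_j$ around which $\cL$ has nontrivial monodromy, and extend $\cL$ to $U=X\setminus D'$. As $X$ is simply connected, $D'$ is nonempty.

We claim that $U$ contains a $T$-fixed point. On any orbit in $U$, the equivariant cohomology of $\cL$ is a summand of the cohomology of the classifying space of a connected group. It therefore lies in even degrees. The Gysin sequences split, and $H_G^\star(U,\cL)$ surjects onto $H_G^\star(O,\cL)$. Hence $H^\star(U,\cL)\neq0$, and dually $H_c^\star(U,\cL^\vee)\neq0$.

Decompose $X$ into Bia{\l}ynicki-Birula cells for a general cocharacter of $T$. Consider a cell whose fixed point lies in $D'$. Either it is contained in $D'$, or it meets $D'$ transversely in a nonempty union of coordinate hyperplanes. In the second case, its intersection with $U$ has a factor $\Gm$ on which $\cL^\vee$ is nontrivial. In both cases the cell contributes nothing to $H_c^\star(U,\cL^\vee)$. The claim follows.

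Any two $T$-fixed points are joined by a chain of invariant curves. So some irreducible invariant curve joins a fixed point in $U$ to a fixed point in $D'$. Let $S$ be the subtorus of codimension one which fixes this curve pointwise, and let $Y$ be the component of $X^S$ containing the curve. By transversality, $\cL$ has nontrivial monodromy on $Y\cap U$. Thus $Y\cap U$ is not simply connected. It contains a $T$-fixed point, and its complement is a nonempty $Z_L(S)$-stable divisor.

Now go through (B2). Such an open subset is $\Aff^1$ if $Y=\PP^1$, is $\Aff^2$ if $Y=\PP(\CC^2\oplus\CC)$, and is an $\Aff^1$-bundle over $\PP^1$ if $Y$ is ruled. All of these are simply connected. Therefore $Y=\PP(\Sym^2\CC^2)$, and $D_Y$ is its only invariant curve, the conic.
\end{proof}

Replacing $G$ by a finite cover does not change the conic planes, so we may arrange that $[L,L]$ is simply connected.

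\begin{proposition}\label{prop: stabilisers}
The pair has no conic plane if and only if all stabilisers $G_x$ are inner. If this holds and $[L,L]$ is simply connected, then for every $\sigma$:
\begin{enumerate}[(a)]
\item $H_\sigma$ is inner, and the restriction $A_G^\star(X_\sigma)\to A^\star(\cB H_\sigma^0)$ is surjective;
\item $\pi_1(R_\sigma)$ is torsion-free.
\end{enumerate}
\end{proposition}

\begin{proof}
One implication is Lemma~\ref{lem: outer}. Conversely, let $Y\subseteq X^S$ be a conic plane and take $x\in Y\setminus Q$. By Lemma~\ref{lem: subpairs}, $Z_G(S)$ is transitive on $Q$, so it surjects onto $\operatorname{Aut}(Y,Q)=\operatorname{PGL}_2$. Hence $Z_{G_x}(S)$ surjects onto the stabiliser $\mathrm O_2$ of $x$. Choose a Levi subgroup $M\supseteq S$ of $G_x$. Then $Z_M(S)$ also surjects onto $\mathrm O_2$. If $G_x$ were inner, we would have
\[ Z_M(S)=Z_{M^0}(S)\cdot Z_M(M^0). \]
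The first factor is the identity component, so it maps onto $\mathrm{SO}_2$. The second centralises the first, so it also maps into $\mathrm{SO}_2$. This is a contradiction.

(a) Let $x\in X_\sigma^\circ$. The group $H_\sigma^0$ is normal in $G_x^0$ and the quotient is a torus. So their reductive quotients have the same derived group, and $H_\sigma$ is inner. The restriction map is the composite
\[ A_G^\star(X_\sigma)\to A^\star(\cB G_x)\to A^\star(\cB G_x^0)\to A^\star(\cB H_\sigma^0). \]
The first map is surjective by excision. The second is the inclusion of the $\pi_0(G_x)$-invariants, so it is bijective. The third is pullback along a torus torsor, so it is surjective.

(b) Let $M$ be a Levi subgroup of $G_x^0$. Moving $x$ in its orbit, we may assume that $T$ contains a maximal torus $T_M$ of $M$. We must show that $[M,M]$ is simply connected. Suppose not. Then the stabiliser of the fundamental alcove in the extended affine Weyl group of $[M,M]$ is nontrivial, and it fixes the barycentre. Exponentiating the barycentre gives a regular element $s\in T_M$ which is fixed by a nontrivial element of the Weyl group of $M$.

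The group $G'=Z_G(s)$ is connected, because $[L,L]$ is simply connected \cite[Theorem~8.1]{Ste68}. By Lemma~\ref{lem: subpairs}, the component $X'$ of $X^s$ through $x$ is logarithmically homogeneous under $G'$. The identity component of $G'_x$ has reductive quotient $T_M$, and our Weyl group element acts nontrivially on it. So $G_x'$ is not inner. Lemma~\ref{lem: outer} gives a conic plane in $(X')^S$ for some $S\subseteq T$ of codimension one. By (B2) it is a component of $X^S$, a contradiction.
\end{proof}

\section{Lifts}\label{sec: lifts}

\noindent In this section and the next, $(X|D)$ has no conic plane and $[L,L]$ is simply connected.

Let $K\supseteq\CC$ be an algebraically closed field. Let $C$ be a marked nodal curve of genus zero over $K$, and let $C\to\cA$ be the morphism underlying a prestable logarithmic map. Write $\sigma_p$ for the image of a point $p\in C$. On each component $C_v$ this takes a constant value $\sigma_v$ away from the special points, which are the nodes and markings. Each component has a special point.

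Fix curve classes $\beta_v$ on the $X_{\sigma_v}$. Let $F$ be the scheme of lifts $f\colon C\to X$ of the given map such that $f|_{C_v}$ has class $\beta_v$. It is of finite type, and it is smooth because $H^1(C,f^\star T_X(-\log D))=0$. It carries classes
\[ \ev_p^\star\gamma\quad(\gamma\in A^\star(X_{\sigma_p})),\qquad \kappa_v(\gamma)=\pi_{v\star}f_v^\star\gamma\quad(\gamma\in A^\star(X_{\sigma_v})), \]
where $f_v\colon C_v\times F\to X_{\sigma_v}$ is the universal map and $\pi_v$ is the projection to $F$.

\begin{theorem}\label{thm: fibres}
If $F$ is nonempty then it is irreducible. The ring $A^\star(F)$ is generated by the classes $\kappa_v(\gamma)$ and by the classes $\ev_p^\star\gamma$ at special points $p$.
\end{theorem}

We repeatedly use the following fact \cite{Vis89}, \cite[Section~6]{Bri97}.

\begin{lemma}\label{lem: torsor}
Let $P\to Y$ be a torsor under a connected linear group $\Pi$, with $Y$ a quotient stack of finite type. Then $A_\star(Y)\to A_\star(P)$ is surjective, with kernel $A^{>0}(\cB\Pi)\cap A_\star(Y)$. For unipotent $\Pi$ it is bijective.
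\end{lemma}

By induction on codimension, lifts of generators from $P$ together with the characteristic classes of the torsor give generators on $Y$.

\subsection{Lifts as torsors} Put $X_C=X\times_{\cA}C$, so that lifts are sections of $X_C\to C$. This morphism is smooth, and $G$ acts transitively on its fibres. Fix a lift $f\in F$ and let
\[ \cH\subseteq G\times C \]
be its stabiliser. This is a smooth affine group scheme, its fibre $\cH_p$ is conjugate to $H_{\sigma_p}$, and $X_C=(G\times C)/\cH$. A section of $X_C$ is thus a reduction of the trivial $G$-bundle to $\cH$.

Let $\Bun_\cH$ be the stack of $\cH$-torsors on $C$. The trivial bundle forms an open substack $\cB G\subseteq\Bun_G$, since $H^1(C,\OO)=0$. Therefore
\[ U=[F/G] \]
is an open substack of $\Bun_\cH$. The universal torsor gives a morphism
\[ C\times\Bun_\cH\to\cB_C\cH=[X_C/G]\to[X/G]. \]
So the classes $\ev_p^\star\gamma$ and $\kappa_v(\gamma)$ are defined on $\Bun_\cH$ for $G$-equivariant $\gamma$. On a stack mapping to $\Bun_\cH$, we call the $\Q$-algebra they generate \textbf{tautological}. All points $p\in C$ may be allowed here. Indeed, a non-special point of $C_v$ is rationally equivalent on $C_v$ to a special point.

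We will show that $A^\star(U)$ is tautological. This includes degree zero, where it is a statement about connected components.

\subsection{The identity component} Let $\cH^0\subseteq\cH$ be the fibrewise identity component. Over each $C_v$ it is the complement of a divisor in a connected component of the regular scheme $\cH|_{C_v}$. Hence it is affine over $C$.

\begin{lemma}\label{lem: components}
The morphism $\Bun_{\cH^0}\to\Bun_\cH$ is finite, \'etale and surjective.
\end{lemma}

\begin{proof}
The quotient $\cF=\cH/\cH^0$ is a constructible sheaf of finite groups on $C$. We first show that it is \'etale locally a quotient of a constant abelian sheaf. Given $p\in C$, choose a closed orbit $X_\rho\subseteq X_{\sigma_p}$. Near $p$, the map $C\to\cA$ lifts to the slice $W$ of Lemma~\ref{lem: slice}. \'Etale locally this lift is a $G$-translate of $f$, because $G\times C\to X_C$ is smooth and surjective. Lemma~\ref{lem: slice}(b) then gives a local surjection from the constant sheaf $\pi_0(T_0)$ onto $\cF$.

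Let $C_v^\circ\subseteq C_v$ be the complement of the special points. Line bundles on it are trivial, so
\begin{equation}\label{eqn: generic}
X_C|_{C_v^\circ}\cong C_v^\circ\times G/H_{\sigma_v}.
\end{equation}
Hence $\cH|_{C_v^\circ}$ is the twist of $H_{\sigma_v}$ by an $H_{\sigma_v}$-torsor. The group $Z_v=\pi_0(H_{\sigma_v})$ is abelian, so $\cF|_{C_v^\circ}$ is the constant sheaf $Z_v$. We obtain a map $\cF|_{C_v}\to Z_v$ with finitely supported kernel. It is surjective by the first paragraph.

Since $C_v\cong\PP^1$, it follows that $H^1(C_v,\cF)=0$ and that $H^0(C_v,\cF)\to\cF_p$ is surjective for every $p\in C_v$. Adding the components of the tree $C$ one at a time, Mayer--Vietoris gives $H^1(C,\cF)=0$.

The reductions of an $\cH$-torsor $E$ to $\cH^0$ are the sections of the $\cF$-torsor $E/\cH^0$. By proper base change, in any family these form a torsor under the finite group $H^0(C,\cF)$.
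\end{proof}

\subsection{Constant groups} Let $\widetilde C=\bigsqcup_vC_v$. Let $R$ be the group scheme over $\widetilde C$ which is constant with fibre $R_{\sigma_v}$ on $C_v$. A class $c\in A^\star(\cB R_{\sigma_v})$ defines a class on $C_v\times\Bun_R$. Its \textbf{K\"unneth components} are its pushforward $\pi_{v\star}c$ and its restriction to a point of $C_v$.

\begin{lemma}\label{lem: AB}
The Chow ring of any finite type open substack $U_R\subseteq\Bun_R$ is generated as a $\Q$-algebra by K\"unneth components.
\end{lemma}

\begin{proof}
By Grothendieck's theorem, the points of $\Bun_R$ are indexed by dominant cocharacters of the $R_{\sigma_v}$, and their automorphism groups are connected. So $U_R$ is a finite union of classifying stacks of connected groups, all defined over $\CC$. By excision it suffices to treat $K=\CC$.

Each of these classifying stacks has bijective cycle class map, and so has no odd cohomology. The Gysin sequences therefore split. By induction $A^\star(U_R)=H^\star(U_R,\Q)$, and this is a quotient of $H^\star(\Bun_R,\Q)$. The cohomology of each connected component of $\Bun_R$ is generated by K\"unneth components \cite{AB83}.

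The connected components are indexed by $\prod_v\pi_1(R_{\sigma_v})$, which is torsion-free by Proposition~\ref{prop: stabilisers}(b). They are therefore separated by the locally constant functions $\pi_{v\star}c_1(\chi)$, for characters $\chi$ of $R_{\sigma_v}$. On $U_R$, the idempotents of the components are polynomials in these functions.
\end{proof}

\subsection{Level structures} Let $\cJ$ be the pullback of $\cH^0$ to $\widetilde C$. By \eqref{eqn: generic} and Proposition~\ref{prop: stabilisers}(a), its reductive quotient at the generic point of $C_v$ is an inner form of $R_{\sigma_v}$. Torsors under connected linear groups over $K(t)$ are trivial \cite[Theorem~1.9]{Ste65}, so this form is split.

Choose a Levi decomposition of each generic fibre. Representations of a split reductive group over $K(t)$ are defined over $K$. Hence there is a finite set $\Sigma\subseteq C$, containing the special points, such that away from $\Sigma$ we have
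\begin{equation}\label{eqn: Levi}
\cJ\cong R\ltimes\exp(V\otimes\OO).
\end{equation}
Here $V$ is a representation of $R_{\sigma_v}$ on each $C_v$, and $V\otimes\OO$ has a nilpotent $R$-equivariant Lie bracket, with poles allowed along $\Sigma$. We may assume that the lower central series comes from a filtration of $V$, with graded pieces $V_i$. We also write $\Sigma$ for its preimage in $\widetilde C$.

For $a\geqslant1$ let $\cJ_a$ be the N\'eron blowup of $\cJ$ in the unit section over $a\Sigma$. It is obtained by adjoining $t^{-a}\varphi$, for $t$ a local equation of $\Sigma$ and $\varphi$ in the augmentation ideal. It is smooth and affine, and its fibres over $\Sigma$ are vector groups. Its torsors are $\cJ$-torsors trivialised along $a\Sigma$ \cite[Sections~3 and~4]{MRR}. We use the same notation for other smooth affine group schemes.

Clearing denominators shows the following. A homomorphism $\cJ\to\cJ'$ defined away from $\Sigma$ extends to $\cJ_b\to\cJ'_a$, and to $\cJ_b\to\cJ'$, once $b$ is large enough. In particular we may fix $a$ so that the projection in \eqref{eqn: Levi} extends to $\cJ_a\to R$.

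An $\cH^0$-torsor on $C$ trivialised along $\Sigma$ is the same as a $\cJ_1$-torsor on $\widetilde C$, since the trivialisations specify the gluing at the nodes. Taking preimages of $U$ in $\Bun_{\cJ_a}$, $\Bun_{\cJ_1}$ and $\Bun_{\cH^0}$ gives a tower
\begin{equation}\label{eqn: tower}
U_a\to U_1\to U^0\to U.
\end{equation}
The first map is a torsor under a unipotent group. The second is a torsor under $\prod_{p\in\Sigma}\cH_p^0$. Choose a finite type open substack $U_R\subseteq\Bun_R$ containing the image of $U_a$.

\begin{lemma}\label{lem: retract}
The pullback $A^\star(U_R)\to A^\star(U_a)$ is surjective.
\end{lemma}

\begin{proof}
For large $e$, the bundle $V\otimes\OO(-e\Sigma)$ is closed under the bracket. It defines a smooth affine group scheme
\[ \cJ'=R\ltimes\exp\big(V\otimes\OO(-e\Sigma)\big) \]
which agrees with $\cJ$ away from $\Sigma$. Increase $e$ until the twists of the $V_i\otimes\OO(-e\Sigma)$ by bundles in $U_R$ have no sections. Now lift torsors through the central series. At each step there is no obstruction, as $H^2$ vanishes, and the lifts form a torsor under the vector bundle given by $H^1$. So over $U_R$ the map $\Bun_{\cJ'}\to\Bun_R$ is a tower of affine bundles.

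Choose $c\gg b\gg a$ so that the identity away from $\Sigma$ extends to homomorphisms
\[ \cJ_c\to\cJ_b'\to\cJ_a. \]
Let $U_c\to U'\to U_a$ be the preimages of $U_a$ in the stacks of torsors. The stack $U'$ is open in a torsor under the connected group $\cJ'(b\Sigma)$ over $\Bun_{\cJ'}|_{U_R}$. Hence $A^\star(U_R)\to A^\star(U')$ is surjective. On the other hand, $U_c\to U_a$ is a torsor under a unipotent group. So $A^\star(U_a)\to A^\star(U_c)$ is injective, and hence so is $A^\star(U_a)\to A^\star(U')$. Since $U'\to U_R$ factors through $U_a$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem: classes}
K\"unneth components pull back to tautological classes on $U_a$.
\end{lemma}

\begin{proof}
The relative classifying stack $\mathcal Y=\cB_{C_v}\cJ_a$ maps both to $\cB R_{\sigma_v}$ and to $[X_{\sigma_v}/G]$. Fix $q\in C_v\setminus\Sigma$. By \eqref{eqn: Levi}, and because $C_v\setminus\Sigma$ is open in $\Aff^1$, restriction to the fibre over $q$ is an isomorphism
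\[ A^\star(\mathcal Y|_{C_v\setminus\Sigma})\cong A^\star(\cB\cH_q^0). \]
Let $c\in A^\star(\cB R_{\sigma_v})$. By Proposition~\ref{prop: stabilisers}(a), there is a class $\gamma\in A_G^\star(X_{\sigma_v})$ with the same restriction to this fibre. So on $\mathcal Y$ the difference $c-\gamma$ is supported over $\Sigma$.

The fibres over $\Sigma$ are classifying stacks of vector groups, whose Chow groups are spanned by the fundamental class. Thus $c-\gamma$ is a rational multiple of the class of a point of $C_v$. Pull back along $C_v\times U_a\to\mathcal Y$. We find that $c$ restricts at $q$ to $\ev_q^\star\gamma$, and that $\pi_{v\star}c-\kappa_v(\gamma)$ is a rational number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fibres}]
By Lemmas~\ref{lem: AB}, \ref{lem: retract} and~\ref{lem: classes}, the ring $A^\star(U_a)$ is tautological. We descend the tower \eqref{eqn: tower}. Lemma~\ref{lem: torsor} gives $A^\star(U_1)=A^\star(U_a)$. The characteristic classes of $U_1\to U^0$ are generated by classes $\ev_p^\star\gamma$, by Proposition~\ref{prop: stabilisers}(a). So $A^\star(U^0)$ is tautological. By Lemma~\ref{lem: components} the map $A^\star(U)\to A^\star(U^0)$ is injective, so $A^\star(U)$ is tautological too.

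Finally, $A^\star(U)\to A^\star(F)$ is surjective, which proves generation. In degree zero the generators restrict to constants on $F$, since $\kappa_v(\gamma)=\gamma\cdot\beta_v$ for a divisor class $\gamma$. Hence $F$ is connected. Being smooth, it is irreducible.
\end{proof}

\section{Generators}\label{sec: generators}

\subsection{Strata} We follow \cite[Section~2]{ACGS}. A \textbf{combinatorial type} $\tau$ consists of:
\begin{itemize}
\item a tree $\Gamma$ with $n$ legs;
\item subsets $\sigma_v,\sigma_h\subseteq I$ for its vertices and half-edges, legs included;
\item outgoing slopes $m_h\in\Z^I$;
\item a curve class $\beta_v$ on $X_{\sigma_v}$ for each vertex.
\end{itemize}
Note that $\beta_v$ is recorded on $X_{\sigma_v}$, not only on $X$. The type has a moduli cone, also denoted $\tau$, whose linear functions are spanned by the edge lengths $\ell_e$ and the vertex coordinates $\mathsf f_j(v)$. Let $T_\tau$ be the torus whose cocharacters are the lattice of this cone.

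Let $M_\tau$ be the stack of stable logarithmic maps together with an identification of their type with $\tau$. It is finite and \'etale over a locally closed substack of $\Mbar$. Finitely many of these substacks cover $\Mbar$.

Let $\fM_\tau$ be the corresponding stack of prestable maps to $\cA$. A logarithmic map to $\cA$ is a piecewise-linear function on the tropical curve, and this function is specified by $\tau$. As in \cite[proof of Theorem~1.1]{KHNSZ}, it follows that
\begin{equation}\label{eqn: base}
\fM_\tau=\Big(\prod_v\fM^{\mathrm{sm}}_{0,n_v}\Big)\times_{\cB\Gm^{E(\Gamma)}}\cB T_\tau.
\end{equation}
Here $\fM^{\mathrm{sm}}_{0,n_v}$ is the stack of smooth rational curves with $n_v\geqslant1$ markings. The map to $\cB\Gm^{E(\Gamma)}$ is given by the smoothing line bundles of the nodes. Since $X\to\cA$ is strict, the morphism $M_\tau\to\fM_\tau$ is smooth, and its geometric fibres are the schemes $F$ of Section~\ref{sec: lifts}.

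A \textbf{logarithmic modification} $\Mtil\to\Mbar$ is the modification induced by a projective subdivision of the tropicalisation. Over $M_\tau$ it is stratified by torus torsors
\[ M_{\tau'}\to M_\tau, \]
one for each cone $\tau'$ of the subdivision which meets the interior of $\tau$. Let $\Mbar_{\tau'}$ be the reduced closure of $M_{\tau'}$ in
\[ \Mtil\times_{\fM_{0,n}}\prod_v\fM_{0,n_v}. \]
There is a finite morphism $\iota\colon\Mbar_{\tau'}\to\Mtil$. Over $\Mbar_{\tau'}$ we have families of curves $\pi_v\colon\mathcal C_v\to\Mbar_{\tau'}$, maps $f_v\colon\mathcal C_v\to X_{\sigma_v}$, and evaluation maps $\ev_h\colon\Mbar_{\tau'}\to X_{\sigma_h}$.

\begin{definition}\label{def: decorated}
A \textbf{decorated stratum} is a class $\iota_\star(c\cap[\Mbar_{\tau'}])$, where $c$ is a monomial in the operational classes
\[ \psi_h,\qquad \ev_h^\star\gamma\quad(\gamma\in A^\star(X_{\sigma_h})),\qquad \kappa_v(\gamma)=\pi_{v\star}f_v^\star\gamma\quad(\gamma\in A^\star(X_{\sigma_v})). \]
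\end{definition}

Each $X_\sigma$ has a cell decomposition, so the decorated strata span a finite-dimensional space.

\subsection{Excision} The following lemma is standard; compare \cite{ES93}.

\begin{lemma}\label{lem: fibration}
Let $p\colon Y\to B$ be a smooth morphism of finite type schemes, and let $\mathcal R$ be a ring of operational classes on $Y$. Suppose that the Chow groups of each geometric fibre $Y_{\bar b}$ are spanned by $\mathcal R\cap[Y_{\bar b}]$. Then $A_\star(Y)$ is spanned by $\mathcal R\cap p^\star A_\star(B)$.
\end{lemma}

\begin{proof}
Use noetherian induction, with $B$ integral. A class $z$ agrees with some $c\cap[Y]$, $c\in\mathcal R$, on the geometric generic fibre. With rational coefficients, the two then agree on the generic fibre, and so over a dense open subset of $B$. By excision the difference is supported over a proper closed subset.
\end{proof}

\begin{theorem}[Theorem~\ref{thm: X}]\label{thm: generation}
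Suppose that $(X|D)$ has no conic plane.
\begin{enumerate}[(1)]
\item Each $M_\tau$ is irreducible or empty, and so is $\Mbar$.
\item Let $\Mtil$ be a logarithmic modification and $Z$ any variety. Then $A_\star(\Mtil\times Z)$ is spanned by products of decorated strata with classes on $Z$.
\item If $\Mtil$ is smooth, its cycle class map is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
In \eqref{eqn: base}, trivialise the $T_\tau$-torsor and rigidify the components with $n_v\leqslant2$. This gives a torsor $\Lambda_\tau\to\fM_\tau$ under the connected group
\[ \Pi=T_\tau\times\prod_{n_v\leqslant2}\operatorname{Aut}(\PP^1,n_v\text{ points}). \]
The scheme $\Lambda_\tau$ is a $\Gm^{E(\Gamma)}$-torsor over $\prod_{n_v\geqslant3}M_{0,n_v}$. It is therefore an open subset of an affine space. Put $M_\tau'=M_\tau\times_{\fM_\tau}\Lambda_\tau$.

(1) The morphism $M'_\tau\to\Lambda_\tau$ is smooth, and by Theorem~\ref{thm: fibres} its nonempty fibres are irreducible. So $M'_\tau$ and $M_\tau$ are irreducible or empty. The interior of $\Mbar$ is dense by logarithmic smoothness, and it has a single type.

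(2) Let $\mathcal R$ be the ring generated by the classes of Definition~\ref{def: decorated}. The map $A_\star(Z)\to A_\star(\Lambda_\tau\times Z)$ is surjective. By Theorem~\ref{thm: fibres} and Lemma~\ref{lem: fibration}, the classes
\[ (c\cap[M_\tau'])\times z,\qquad c\in\mathcal R,\quad z\in A_\star(Z), \]
span $A_\star(M_\tau'\times Z)$.

To descend to $M_\tau$, we check that the characteristic classes of the $\Pi$-torsor lie in $\mathcal R$. The automorphism groups contribute classes $\psi_h$. A character of $T_\tau$ is a linear function on the cone. The line bundle of an edge length $\ell_e$ has class $-\psi_h-\psi_{h'}$, where $h,h'$ are the two halves of $e$. For a vertex coordinate, the logarithmic map gives an isomorphism on $\mathcal C_v$,
\[ f_v^\star\OO(D_j)\cong\pi_v^\star\OO(\mathsf f_j(v))\otimes\OO\Big(\sum_hm_{h,j}x_h\Big), \]
where $h$ runs over the half-edges at $v$. Restricting to one section $x_h$ gives
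\[ c_1(\OO(\mathsf f_j(v)))=\ev_h^\star D_j+m_{h,j}\psi_h. \]
Lemma~\ref{lem: torsor} now shows that the analogous classes span $A_\star(M_\tau\times Z)$. They also span $A_\star(M_{\tau'}\times Z)$, since $M_{\tau'}\to M_\tau$ is a torus torsor.

Pushforward along a finite surjection is surjective on rational Chow groups. So any class supported over a closed stratum of $\Mtil$ agrees, over the open stratum, with a combination of the stated products. The difference is supported over strata of smaller dimension, and we conclude by induction.

(3) Take $Z$ to be the coarse space of $\Mtil$, which has the same rational Chow groups. By (2), the diagonal of $\Mtil$ has class $\sum_ia_i\times b_i$ with $a_i,b_i\in A^\star(\Mtil)$. Hence
\[ z=\sum_i\Big(\int z\cdot b_i\Big)a_i \]
for every $z$, both in the Chow ring and in cohomology. The first identity shows that the cycle class map is injective. The second shows that it is surjective.
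\end{proof}

\section{Cusp forms}\label{sec: cusp forms}

\noindent We now allow conic planes. A rational differential form on a variety is called \textbf{holomorphic} if it is regular on a smooth projective model. This property is preserved by pullback along dominant rational maps, and it can be checked on a generically finite cover.

\subsection{The plane relative a conic} Let $N_d$ be the interior of the space of degree $d$ maps to $(\PP^2|Q)$ with contact orders $(1,\ldots,1)$. It parametrises maps $\PP^1\to\PP^2$ which meet $Q$ transversely, at $2d$ marked points $x_1,\ldots,x_{2d}$.

\begin{theorem}[Theorem~\ref{thm: Y}]\label{thm: cusp forms}
For $d\geqslant5$ the variety $N_d$ is irreducible, and $S_{2d+2}(\SL_2(\Z))$ injects into its space of holomorphic $(2d+1)$-forms.
\end{theorem}

\begin{proof}
Write $Q=\{b^2=ac\}$. The map $\ev_1\colon N_d\to Q$ is $\operatorname{PGL}_2$-equivariant, hence Zariski locally trivial. So it suffices to treat its fibre $N'$ over $[0:0:1]$.

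Choose the coordinate $t$ on the source with $x_1=\infty$, $x_2=0$, $x_3=1$. A point of $N'$ is given by polynomials $a,b,c$, up to scale, with $\deg a,\deg b\leqslant d-1$, $\deg c=d$, and
\[ b^2-ac=\lambda\prod_{i=2}^{2d}(t-x_i),\qquad\lambda\neq0. \]
There are no basepoints, since the right-hand side is squarefree. Comparing degrees gives $\deg a=d-1$, and we scale so that $a$ is monic. Then $(a,\ b\bmod a)$ are the Mumford coordinates of an effective divisor of degree $d-1$ on the curve
\[ y^2=\lambda\prod_{i=2}^{2d}(t-x_i). \]
Thus $N'$ is an $\Aff^1$-bundle over an open subset of the relative symmetric power of this family of curves. In particular it is irreducible. Let $N''\to N'$ be the cover which orders the points $(t_j,y_j)$ of the divisor. It is irreducible, and the functions $t_1,\ldots,t_{d-1},x_4,\ldots,x_{2d}$ on it are algebraically independent.

Next let $P$ be the variety of tuples $(q,x_4,\ldots,x_{2d},w_2,\ldots,w_{2d})$, where $q$ is a squarefree monic quartic and $w_i^2=q(x_i)$. A general tuple determines the genus one curve $E=\{w^2=q(t)\}$, with markings
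\[ p_1=\infty_+,\qquad p_i=(x_i,w_i)\quad(2\leqslant i\leqslant2d),\qquad p_{2d+1}=\infty_-. \]
Here $w/t^2=\pm1$ at $\infty_\pm$. This gives a birational map $P\dashrightarrow M_{1,2d+1}$. For the inverse, $t$ is the function with poles $p_1+p_{2d+1}$ and values $0,1$ at $p_2,p_3$, and $w$ is then determined.

Write $E=\CC/(\Z+\Z\omega)$ and $z_i=p_i-p_1$. A cusp form $\phi$ of weight $2d+2$ gives a holomorphic form
\[ \Omega_\phi=\phi(\omega)\,d\omega\wedge dz_2\wedge\cdots\wedge dz_{2d+1} \]
of top degree on $M_{1,2d+1}$; see \cite[Section~2]{FP13}. Changing the sign of $w_i$ replaces $z_i$ by $z_{2d+1}-z_i$, and so changes the sign of $\Omega_\phi$. Therefore $\Omega_\phi$ is invariant under even sign changes. It descends to a holomorphic form on the quotient
\[ \overline P=\Big\{(q,x,\eta):\eta^2=\prod_{i=2}^{2d}q(x_i)\Big\}. \]

For each subset $J\subseteq\{1,\ldots,d-1\}$ of size four, define functions on $N''$ by
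\[ q_J=\prod_{j\in J}(t-t_j),\qquad\eta_J=\lambda^{-2}\prod_{j\in J}y_j. \]
Exchanging the two products gives
\[ \eta_J^2=\prod_{j\in J}\prod_{i=2}^{2d}(t_j-x_i)=\prod_{i=2}^{2d}q_J(x_i). \]
So $(q_J,x,\eta_J)$ is a dominant rational map $N''\dashrightarrow\overline P$. Let $\Omega_{\phi,J}$ be the pullback of $\Omega_\phi$. It is holomorphic. If $\phi\neq0$, it is a nonzero function times
\[ \bigwedge_{j\in J}dt_j\wedge dx_4\wedge\cdots\wedge dx_{2d}. \]
For distinct $J$ these forms are linearly independent over the function field. Hence $\sum_J\Omega_{\phi,J}$ is nonzero. It is invariant under permuting the points $(t_j,y_j)$, so it descends to $N'$.
\end{proof}

\subsection{Attaching a tail} A conic plane may lie in the boundary of $X$, and curves in it may have negative degree against some $D_j$. We correct this by attaching a tail. Write $M$ for the coarse space of $\Mbar$. It is normal and projective, and $G$ acts on it.

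\begin{proposition}\label{prop: tail}
Suppose that $(X|D)$ has a conic plane. For some $\alpha,\beta$ and some cocharacter $\Gm\to G$, an irreducible component of $M^{\Gm}$ admits a dominant rational map to $N_5$.
\end{proposition}

\begin{proof}
Let $Y$ be a conic plane. If $Y=X$, take the trivial cocharacter. Otherwise choose a cocharacter for which $Y$ is a component of $X^{\Gm}$. The general point of $X$ flows to different fixed components as $s\to0$ and as $s\to\infty$. Inverting the cocharacter if necessary, we may assume that the component $X_-$ for $s\to0$ is not $Y$.

Let $\sigma=\{j:Y\subseteq D_j\}$, and let $j_0$ be the index with $D_{j_0}\cap Y=Q$. Let $\ell$ be the class of a line in $Y$. For $j\in\sigma$ choose $m_j>0$ with $m_j+5D_j\cdot\ell\geqslant0$.

\emph{The curves.} Fix $y\in Y\setminus Q\subseteq X_\sigma^\circ$. By Lemma~\ref{lem: slice}(a), $y$ has an open neighbourhood isomorphic to affine space, in which $D$ is a union of coordinate hyperplanes. Polynomial interpolation gives a map
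\[ g\colon C_1=\PP^1\to X \]
which passes through a general point of $X$, sends a point $p$ to $y$, and has contact order $m_j$ with $D_j$ at $p$ for each $j\in\sigma$. Mark the other points of $g^{-1}(D)$, with their contact orders. The centraliser of $\Gm$ is transitive on $Y\setminus Q$ by Lemma~\ref{lem: subpairs}. Translating by it, we may move $y$ to any point of $Y\setminus Q$ without changing the discrete data.

Take any map $f_0\colon C_0\to Y$ in $N_5$. Give $x_1,\ldots,x_{10}$ contact order one with $D_{j_0}$. Add a general marking $x_0\in C_0$, with contact order $m_j+5D_j\cdot\ell$ along $D_j$ for $j\in\sigma$. Glue a translate of $g$ to a general point of $C_0$ at $p$. The result is a stable map $f\colon C\to X$.

This map has a logarithmic lift. Place the vertex of $C_1$ at the origin and the vertex of $C_0$ at $(m_j)_{j\in\sigma}$, with edge length one. This defines a logarithmic map $C\to\cA$. For each $j$, its line bundle has the same multidegree as $f^\star\OO(D_j)$, so the two are isomorphic. If $j\notin\sigma$, the two sections cut out the same Cartier divisor. If $j\in\sigma$, both vanish on $C_0$ and they cut out the same divisor on $C_1$. In either case the isomorphism can be chosen to match the sections. We obtain a point $\xi\in M$, with $\alpha$ and $\beta$ independent of $f_0$.

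\emph{The limit.} Consider the fixed point $\xi_0=\lim_{s\to0}s\cdot\xi$. Its stable map is obtained by gluing $f_0$ to the limit of $s\cdot g$. To find this limit, resolve the equivariant rational map
\[ \Aff^1\times C_1\dashrightarrow X,\qquad(s,z)\mapsto s\cdot g(z), \]
by blowing up fixed points. In local coordinates $(s,z)$ the action has weights $(1,0)$. By induction every blowup is toric in these coordinates, and $\Gm$ acts nontrivially on every exceptional curve.

After base change, the central fibre is therefore a copy of $C_1$ mapping to $X_-$, with chains of rational curves attached. Each curve in a chain is either contracted or covers the closure of a one-dimensional orbit. The point $p$ lies at the end of a chain with no other marking. It maps to $Y\neq X_-$, so the chain is not entirely contracted. After stabilisation, $p$ lies on a component with nontrivial action. Hence in the stable map of $\xi_0$, the curve $C_0$ is a connected component of the preimage of $Y$.

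\emph{The rational map.} Let $\Theta\subseteq M^{\Gm}$ be the locus where the following holds. The connected component of the preimage of $Y$ containing $x_1$ is a smooth curve, contains $x_1,\ldots,x_{10}$, has degree five, and does not map into $Q$. This locus is open. Indeed, the nodes on such a curve join it to components with nontrivial action. Their smoothing parameters have nonzero weight, so the nodes persist in the fixed locus, as in \cite{GP99}. The curve therefore deforms as a subfamily, which stays pointwise fixed.

On $\Theta$ the ten markings map to $D_{j_0}\cap Y=Q$, and for degree reasons the intersections are transverse. This gives a morphism $\Theta\to N_5$. It sends $\xi_0$ to $f_0$, so it is surjective. Some irreducible component of $\Theta$ therefore dominates $N_5$.
\end{proof}

\subsection{Localisation}\label{sec: localisation} The second half of the next proof uses a standard method, see \cite{Tot16}.

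\begin{proposition}\label{prop: localisation}
Let $M$ be a normal projective scheme with a $\Gm$-action. Suppose that an irreducible component $Z$ of $M^{\Gm}$ has a nonzero holomorphic form of odd degree. Then $M$ has nonzero odd intersection cohomology, and $A_\star(M)$ has uncountable dimension.
\end{proposition}

\begin{proof}
Let $\widetilde Z\to Z$ be a resolution. Let $Z^\circ\subseteq Z$ be a dense open subset, open in $M^{\Gm}$, over which the resolution is an isomorphism. The kernel of $H^k(\widetilde Z)\to H^k(Z^\circ)$ has no part of Hodge type $(k,0)$. Hence
\begin{equation}\label{eqn: odd}
H^{\mathrm{odd}}(\widetilde Z)\to H^{\mathrm{odd}}(Z^\circ)\quad\text{is nonzero.}
\end{equation}

Write $P^k=\operatorname{Gr}^W_kH^k$ for the pure part of cohomology. By Poincar\'e duality, the map in \eqref{eqn: odd} factors through the homology of $M^{\Gm}$. So $H^{\mathrm{odd}}(M^{\Gm})\to H^{\mathrm{odd}}(\widetilde Z)$ is nonzero, and $P^{\mathrm{odd}}(M^{\Gm})\neq0$. The equivariant cohomologies of $M$ and $M^{\Gm}$ agree in large degrees, so $P^{\mathrm{odd}}_{\Gm}(M)\neq0$. The Gysin sequence gives exact sequences
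\[ P_{\Gm}^{k-2}(M)(-1)\to P_{\Gm}^k(M)\to P^k(M). \]
Taking the least odd $k$ with nonzero middle term, we find $P^k(M)\neq0$. The pure part injects into intersection cohomology \cite{Web04}, which proves the first claim.

Suppose that $A_\star(M)$ has countable dimension. By Lemma~\ref{lem: torsor}, so does $A_\star^{\Gm}(M)$. The localisation theorem \cite{EG98} gives the same for $A_\star(M^{\Gm})$, and hence for $A_\star(Z^\circ)$. Choose a countable algebraically closed subfield $k_0\subseteq\CC$ over which $Z^\circ$ and a spanning set of cycles are defined. An algebraically closed extension $K$ of $\CC$ of finite transcendence degree is isomorphic to $\CC$ over $k_0$. So the same cycles span $A_\star(Z_K^\circ)$.

Apply Lemma~\ref{lem: fibration} to $Z^\circ\times\widetilde Z\to\widetilde Z$. It shows that the graph of the inclusion $Z^\circ\subseteq\widetilde Z$ has class $\sum_ia_i\times b_i$. The image of $H^\star(\widetilde Z)\to H^\star(Z^\circ)$ thus lies in the span of the algebraic classes $a_i$. This contradicts \eqref{eqn: odd}.
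\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Z}]
By Theorem~\ref{thm: generation}, (i) implies (ii) and (iv). Decorated strata span a finite-dimensional space, so (ii) implies (iii). Logarithmic resolutions exist by toroidal resolution. By the decomposition theorem, the intersection cohomology of $\Mbar$ is a summand of the cohomology of any of them. So (iv) implies (v).

Finally, suppose there is a conic plane. By Theorem~\ref{thm: cusp forms}, the discriminant cusp form of weight $12$ gives a nonzero holomorphic $11$-form on $N_5$. It pulls back to a nonzero holomorphic form on the fixed component of Proposition~\ref{prop: tail}. By Proposition~\ref{prop: localisation}, both (iii) and (v) fail.
\end{proof}

\end{document}
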